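\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\K}{\mathcal{K}}
\newcommand{\catl}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Set}{\mathcal{S}et}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\down}{{\downarrow}}

\title{A sharp finitary adjoint functor theorem}
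\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The locally finitely presentable categories on which every finitary functor preserving countable limits is a right adjoint are characterized: they are those in which all $\omega_1$-cochains of finitely presentable objects are essentially constant. Besides the graduated categories of Ad\'amek and Sousa, examples include modules and commutative algebras over any commutative Noetherian ring, lattices, and commutative monoids. Presheaves on a poset are an example iff the poset has no strictly decreasing $\omega_1$-sequence. In contrast, each of the categories of groups, rings and monoids carries a finitary set-valued functor which preserves countable limits but is not a right adjoint.
\end{abstract}

\maketitle

\section{Introduction}

For a finitary functor $F\colon\K\to\catl$ between locally finitely presentable categories, having a left adjoint amounts to preserving all limits \cite[Thm.~1.66]{AR}. Ad\'amek and Sousa \cite[Thm.~3.3]{AS} showed that countable limits are enough whenever $\K$ is \emph{graduated}. That is, finitely presentable objects are closed under subobjects and strong quotients, and they carry grades in $\mathbb N$ which drop on passing to a proper subobject or a proper strong quotient. We replace this hypothesis by one that is necessary and sufficient. Call $\K$ \emph{settled} if every $\omega_1$-cochain of finitely presentable objects is essentially constant. We prove that countable limits suffice for all finitary functors on $\K$ iff $\K$ is settled (Theorem~\ref{thm:main}).

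All graduated categories are settled. So are the following categories, which are in general not graduated:
\begin{enumerate}
\item modules and commutative algebras over a commutative Noetherian ring of any cardinality and any dimension, in particular abelian groups and commutative rings;
\item lattices, Heyting algebras, commutative monoids, metabelian groups, and modules over a countable ring which is commutative or left Noetherian;
\item presheaves on a poset with no strictly decreasing $\omega_1$-sequence (and on no other poset), and presheaves on a Noetherian, abelian or periodic group.
\end{enumerate}
On the other hand, the categories of groups, rings, monoids, semigroups and small categories are not settled (Theorem~\ref{thm:groups}).

The question of how many limits have to be checked goes back to Tendas \cite{GT}, who gave a bound depending on the size of the category of finitely presentable objects \cite[Remark~2.10]{GT}. If that category is countable, his result is that limits of size at most $\aleph_1$ suffice, and that countable ones do if moreover its hom-sets are finite. We weaken this finiteness to a Hopf property (Corollary~\ref{cor:hopf}). Our counterexamples show that without an extra hypothesis his bound $\aleph_1$ is optimal, already for groups. As in \cite{GT}, we work with the category of elements of a set-valued functor. Testing on chains is an idea familiar from Bass's characterization of perfect rings \cite{B1}.

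Recently Ad\'amek and Sousa \cite{AS2} determined how far their theorem reaches for several classes of presheaf categories. Presheaves on a poset are graduated iff all principal down-sets are finite, and presheaves on a group are graduated iff the lengths of chains of subgroups have a finite bound. This should be compared with (3) above. They also study the wider class of DCC categories, and these too are settled.

\section{Settled categories}

Here we define the categories for which the theorem of the next section holds, and describe the two basic ways in which a category can fail to be one of them.

\begin{remark}\label{rem:lfp}
Throughout, $\K$ is a locally finitely presentable category, and $\K_{fp}$ is its full subcategory of finitely presentable objects. We use the following facts from \cite[Ch.~1]{AR}.
\begin{enumerate}
\item $\K$ has limits, colimits and (strong epi, mono)-factorizations.
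\item $\K_{fp}$ is essentially small and closed under retracts, and each object of $\K$ is a directed colimit of objects of $\K_{fp}$.
\item The functors $\K(A,-)$ for $A\in\K_{fp}$ jointly reflect isomorphisms.
\end{enumerate}
Rings are associative and unital, and modules are left modules.
\end{remark}

By a \emph{cochain} we always mean a diagram indexed by $\omega_1^{\op}$. It consists of objects $A_\alpha$ and connecting morphisms
\[a_{\beta\alpha}\colon A_\beta\to A_\alpha\qquad(\alpha\le\beta<\omega_1).\]
It is \emph{proper} if no $a_{\beta\alpha}$ with $\alpha<\beta$ is invertible.

\begin{definition}\label{def:settled}
A cochain is \emph{essentially constant} if there exist $\alpha<\omega_1$ and a cone $u_\gamma\colon A_\alpha\to A_\gamma$ $(\gamma<\omega_1)$ such that for every $\gamma$ the equation
\begin{equation}\label{eq:const}
u_\gamma\cdot a_{\beta\alpha}=a_{\beta\gamma}
\end{equation}
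holds for some $\beta\ge\alpha,\gamma$ (hence for all larger $\beta$). The category $\K$ is \emph{settled} if every cochain in $\K_{fp}$ is essentially constant.
\end{definition}

\begin{lemma}\label{lem:proper}
A proper cochain of monomorphisms is not essentially constant. Neither is a proper cochain of epimorphisms.
\end{lemma}

\begin{proof}
Let $\alpha$ and $(u_\gamma)$ be as in the definition. In the case of monomorphisms, \eqref{eq:const} with $\gamma=0$ gives, for some $\beta$,
\[a_{\beta0}=u_0\cdot a_{\beta\alpha}=a_{\beta0}\cdot a_{\beta+1,\beta}\cdot u_{\beta+1}\cdot a_{\beta\alpha}.\]
Cancelling $a_{\beta0}$, we see that the monomorphism $a_{\beta+1,\beta}$ is a split epimorphism, thus invertible.

In the case of epimorphisms, take $\gamma=\alpha+1$ and cancel $a_{\beta,\alpha+1}$ in \eqref{eq:const}. This gives $u_{\alpha+1}\cdot a_{\alpha+1,\alpha}=\id$, so the epimorphism $a_{\alpha+1,\alpha}$ is invertible.
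\end{proof}

\begin{example}\label{exa:lattice}
The complete lattice $(\omega_1+1)^{\op}$ has no infinite ascending chain. Hence it is a locally finitely presentable category in which all objects are finitely presentable. By the lemma, it is not settled.
\end{example}

\section{The sharp adjoint functor theorem}

Given $F\colon\K\to\Set$, we write $\el F$ for its category of elements. The objects are the pairs $(K,x)$ with $x\in FK$, and the morphisms $f\colon(K,x)\to(K',x')$ are those $f\colon K\to K'$ with $Ff(x)=x'$. The pairs with $K\in\K_{fp}$ form the full subcategory $\el_{fp}F$.

\begin{lemma}\label{lem:el}
Let $F\colon\K\to\Set$ be a finitary functor preserving countable limits.
\begin{enumerate}
\item Every countable diagram in $\el F$ has a cone with vertex in $\el_{fp}F$.
\item If $\el_{fp}F$ has an initial object, then $F$ is representable.
\end{enumerate}
\end{lemma}

\begin{proof}
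(1) Let $L$ be the limit of the underlying diagram in $\K$. Since $F$ preserves it, we get a cone with vertex $(L,x)$ for some $x\in FL$. Express $L$ as a directed colimit of finitely presentable objects. As $F$ preserves this colimit, $(L,x)$ receives a morphism from an object of $\el_{fp}F$.

(2) An initial object $(A,x)$ yields a natural transformation $\K(A,-)\to F$ which is invertible on $\K_{fp}$. Both functors are finitary, so it is invertible everywhere.
\end{proof}

\begin{theorem}\label{thm:main}
For a locally finitely presentable category $\K$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] A finitary functor from $\K$ to any locally finitely presentable category is a right adjoint iff it preserves countable limits.
\item[(b)] Every finitary functor $\K\to\Set$ preserving countable limits is representable.
\item[(c)] $\K$ is settled.
\end{enumerate}
\end{theorem}

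\begin{proof}
(b)$\Rightarrow$(a). Let $F\colon\K\to\catl$ be finitary and preserve countable limits. For each $Q\in\catl_{fp}$ the functor $\catl(Q,F-)$ has the same two properties. It is therefore representable, and preserves all limits. By Remark~\ref{rem:lfp}(3), $F$ preserves all limits, so it is a right adjoint by \cite[Thm.~1.66]{AR}. Conversely, right adjoints preserve limits.

\smallskip
(a)$\Rightarrow$(c). Given a cochain in $\K_{fp}$, consider the functor
\begin{equation}\label{eq:F}
F=\operatorname*{colim}_{\alpha<\omega_1}\K(A_\alpha,-)\colon\K\to\Set.
\end{equation}
It is finitary, being a colimit of finitary functors. It preserves countable limits, because in $\Set$ these commute with colimits of $\omega_1$-chains. By (a) it preserves the limit $\pi_\gamma\colon L\to A_\gamma$ of the cochain. The classes $[\id_{A_\gamma}]\in FA_\gamma$ form a compatible family. Hence there are $\alpha$ and $u\colon A_\alpha\to L$ with $[\pi_\gamma\cdot u]=[\id_{A_\gamma}]$ for all $\gamma$. This is precisely \eqref{eq:const} for the cone $u_\gamma=\pi_\gamma\cdot u$.

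\smallskip
(c)$\Rightarrow$(b). Let $F\colon\K\to\Set$ be finitary and preserve countable limits. We find an initial object of $\E=\el_{fp}F$. Observe that every cochain $(A_\alpha,x_\alpha)$ in $\E$ is essentially constant in $\E$. Indeed, the morphisms $u_\gamma$ provided by (c) lie in $\E$, since \eqref{eq:const} gives
\[Fu_\gamma(x_\alpha)=F(u_\gamma\cdot a_{\beta\alpha})(x_\beta)=Fa_{\beta\gamma}(x_\beta)=x_\gamma.\]

(1) \emph{$\E$ has a weakly initial object $T$.} Assume the contrary. We define a cochain $(X_\beta)$ and objects $Y_\beta$ in $\E$ by recursion. At stage $\beta$, the part $(X_\alpha)_{\alpha<\beta}$ of the cochain, together with the isolated objects $Y_\alpha$ $(\alpha<\beta)$, is a countable diagram. Let $X_\beta$ be the vertex of a cone over it (Lemma~\ref{lem:el}), the legs $X_\beta\to X_\alpha$ being the new connecting morphisms. Then choose $Y_\beta$ so that there is no morphism $X_\beta\to Y_\beta$.

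The resulting cochain is essentially constant. For some $\alpha$ we thus have morphisms $X_\alpha\to X_{\alpha+1}\to Y_\alpha$, a contradiction.

\smallskip
(2) \emph{$T$ has an endomorphism $e$ with $n\cdot e=e$ for all endomorphisms $n$ of $T$.} For every countable set $S$ of endomorphisms of $T$ there is an endomorphism $m$ with $s\cdot m=m$ for all $s\in S$. Indeed, Lemma~\ref{lem:el} provides a morphism $X\to T$ equalizing $S\cup\{\id\}$, and we precompose it with a morphism $T\to X$.

Assume that $e$ does not exist. Then we can choose, by recursion on $\beta<\omega_1$, endomorphisms $m_\beta$ and $n_\beta$ with
\[m_\alpha\cdot m_\beta=m_\beta=n_\alpha\cdot m_\beta\quad(\alpha<\beta)\qquad\text{and}\qquad n_\beta\cdot m_\beta\ne m_\beta.\]
The first equation shows that $a_{\beta\alpha}=m_\beta$ $(\alpha<\beta)$ defines a cochain all of whose objects are $T$. It is essentially constant. For $\gamma=0$ and large $\beta$, equation \eqref{eq:const} reads $u_0\cdot m_\beta=m_\beta$. Since $(u_\gamma)$ is a cone, $u_0=m_{\beta+1}\cdot u_{\beta+1}$, and so
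\[m_\beta=m_{\beta+1}\cdot u_{\beta+1}\cdot m_\beta.\]
Now $n_\beta\cdot m_{\beta+1}=m_{\beta+1}$ implies $n_\beta\cdot m_\beta=m_\beta$, a contradiction.

\smallskip
(3) We finish as in Freyd's construction of an initial object. Let $T=(B,t)$. The morphism $e$ is idempotent, so $e=i\cdot r$ with $r\cdot i=\id_A$ for some $A\in\K_{fp}$. Put $X=(A,Fr(t))$. Then $r\colon T\to X$ and $i\colon X\to T$ are morphisms of $\E$; in particular, $X$ is weakly initial.

Given $f,g\colon X\to Y$, Lemma~\ref{lem:el} and the weak initiality of $T$ yield an endomorphism $n$ of $T$ with $f\cdot r\cdot n=g\cdot r\cdot n$. Precompose this with $e\cdot i$. Since $r\cdot n\cdot e\cdot i=r\cdot e\cdot i=\id$, we get $f=g$. Thus $X$ is initial, and $F$ is representable by Lemma~\ref{lem:el}.
\end{proof}

\begin{remark}
Only the regularity of the cardinals involved was used. Let $\kappa$ and $\lambda$ be infinite regular cardinals, and let $\K$ be locally $\lambda$-presentable. The same proof shows that the following are equivalent: every functor from $\K$ to a locally $\lambda$-presentable category which preserves $\lambda$-directed colimits and limits of size less than $\kappa$ is a right adjoint; every $\kappa^{\op}$-indexed diagram of $\lambda$-presentable objects is essentially constant.
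\end{remark}

\section{Chain conditions}

To verify that a category is settled, it is enough to exclude the two kinds of cochains in Lemma~\ref{lem:proper}, provided that we admit slightly more objects.

\begin{definition}
An object $B$ is an \emph{fp-image} if there exist a strong epimorphism $P\to B$ and a monomorphism $B\to Q$ with $P,Q\in\K_{fp}$. We consider two conditions on $\K$:
\begin{enumerate}
\item[(M)] There is no proper cochain of monomorphisms between fp-images.
\item[(E)] There is no proper cochain of strong epimorphisms between fp-images.
\end{enumerate}
\end{definition}

Given $F\colon\K\to\Set$, call an element $(B,x)$ \emph{minimal} if $B$ is an fp-image and every morphism $(C,y)\to(B,x)$ which is monic in $\K$, with $C$ an fp-image, is invertible. This is a variant of Grothendieck's minimal pairs \cite{G}, and it plays the role of the least subobjects in the proof of \cite[Thm.~3.3]{AS}.

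\begin{lemma}\label{lem:min}
Let $\K$ satisfy \textup{(M)}, and let $F\colon\K\to\Set$ be a finitary functor preserving countable limits.
\begin{enumerate}
\item Every element of $F$ receives a morphism from a minimal one.
\item If $(B,x)$ is minimal and $C$ is an fp-image, then every morphism $(C,y)\to(B,x)$ is a strong epimorphism in $\K$.
\item From a minimal element there is at most one morphism to any element.
\item Let $\mathcal N$ be a class of minimal elements such that every element receives a morphism from a member of $\mathcal N$. If $F$ is not representable, then there is a cochain of members of $\mathcal N$ whose underlying cochain in $\K$ is proper and consists of strong epimorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:el} it suffices to consider an element $(B_0,x_0)$ of $\el_{fp}F$. Suppose that it receives no morphism from a minimal element. We construct a cochain of elements $(B_\alpha,x_\alpha)$ in which all $B_\alpha$ are fp-images and all connecting morphisms $b_{\beta\alpha}$ are monic in $\K$.

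Since $(B_\alpha,x_\alpha)$ is not minimal, it receives a non-invertible monomorphism $b_{\alpha+1,\alpha}$ from some $(B_{\alpha+1},x_{\alpha+1})$ with $B_{\alpha+1}$ an fp-image. At a limit ordinal $\delta$, choose a cone $c_\alpha\colon(P,y)\to(B_\alpha,x_\alpha)$ $(\alpha<\delta)$ with $P\in\K_{fp}$. Factorize $c_0$ as a strong epimorphism $e\colon P\to B_\delta$ followed by a monomorphism $m$, and put $x_\delta=Fe(y)$. The diagonal fill-in gives morphisms $b_{\delta\alpha}$ with
\[b_{\delta\alpha}\cdot e=c_\alpha\qquad\text{and}\qquad b_{\alpha0}\cdot b_{\delta\alpha}=m.\]
They are monic and form a cone in $\el F$, and $B_\delta$ is an fp-image.

For $\alpha<\beta$ the morphism $b_{\beta\alpha}$ factorizes through the proper subobject $b_{\alpha+1,\alpha}$. So the cochain is proper, contrary to (M).

(2) Factorize the given morphism as a strong epimorphism $e\colon C\to D$ followed by a monomorphism $m$. Then $D$ is an fp-image, so $m\colon(D,Fe(y))\to(B,x)$ is invertible.

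(3) A parallel pair with minimal domain is equalized by a morphism from an object of $\el_{fp}F$. That morphism is epic by (2).

(4) No member of $\mathcal N$ is weakly initial in $\el F$: by (3) it would be initial, and $F$ would be representable. Also, every countable diagram in $\el F$ has a cone with vertex in $\mathcal N$. We can therefore carry out the recursion in Item (1) of the proof of Theorem~\ref{thm:main} with $X_\beta\in\mathcal N$ and $Y_\beta\in\el F$. The connecting morphisms are strong epimorphisms by (2). If $X_\beta\to X_\alpha$ were invertible in $\K$ for some $\alpha<\beta$, it would be invertible in $\el F$, and we would get morphisms $X_\alpha\to X_\beta\to Y_\alpha$.
\end{proof}

\begin{theorem}\label{thm:ME}
A locally finitely presentable category satisfying \textup{(M)} and \textup{(E)} is settled. The converse holds whenever all fp-images are finitely presentable.
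\end{theorem}

\begin{proof}
Lemma~\ref{lem:min}(4), applied to the class of all minimal elements, verifies condition (b) of Theorem~\ref{thm:main}. The converse is Lemma~\ref{lem:proper}.
\end{proof}

In a \emph{DCC category} \cite{AS2}, finitely presentable objects are closed under subobjects and strong quotients, and have no infinite descending chains of either. Here a quotient $e$ lies below $e'$ if $e'$ factorizes through $e$. Graduated categories are clearly DCC, so the next corollary contains \cite[Thm.~3.3]{AS}.

\begin{corollary}
Every DCC category is settled.
\end{corollary}

\begin{proof}
All fp-images are finitely presentable. A proper cochain of monomorphisms would give the descending chain of subobjects $a_{n0}$ $(n<\omega)$ of $A_0$. A proper cochain of strong epimorphisms would give the descending chain of strong quotients $a_{\omega n}$ $(n<\omega)$ of $A_\omega$.
\end{proof}

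An object is \emph{Hopfian} if each of its strongly epic endomorphisms is invertible.

\begin{corollary}\label{cor:hopf}
Let $\K_{fp}$ be equivalent to a countable category. If all fp-images are Hopfian, then $\K$ is settled.
\end{corollary}

\begin{proof}
Let $(B_\alpha)$ be a cochain violating (M), and embed $B_0$ into some $Q\in\K_{fp}$. The $B_\alpha$ are then uncountably many distinct subobjects of $Q$, each of them the image of a morphism of $\K_{fp}$. This is impossible.

Likewise, there are only countably many fp-images up to isomorphism. In a cochain violating (E) two objects would thus be isomorphic, and they would not be Hopfian.
\end{proof}

\begin{examples}
Assume that $\K_{fp}$ is equivalent to a countable category, as it is for every variety of countable finitary signature. Then $\K$ is settled in each of the following cases.

(1) The hom-sets of $\K_{fp}$ are finite, which is the case treated by Tendas \cite{GT}. The endomorphisms of an fp-image $P\to B\to Q$ embed into $\K(P,Q)$. They form a finite monoid, so the epic ones are invertible.

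(2) Strong quotients of finitely presentable objects are finitely presentable. Here fp-images lie in $\K_{fp}$. Let $e\colon B\to B$ be a strong epimorphism with $B\in\K_{fp}$, and let $c_n\colon B\to C$ be the colimit of $B\xrightarrow{e}B\xrightarrow{e}\cdots$. Then $c_0$ is a strong epimorphism, so $C\in\K_{fp}$, and $c_n\cdot s=\id$ for some $n$ and $s$. Since $c_n$ merges $s\cdot c_n$ and $\id_B$, there is $k$ with
\[e^k=e^k\cdot s\cdot c_n=e^k\cdot s\cdot c_{n+k+1}\cdot e\cdot e^k.\]
Cancelling $e^k$ on the right shows that $e$ is a split monomorphism, thus invertible.

This applies to modules over a countable left Noetherian ring, and to commutative monoids by R\'edei's theorem \cite{R}. It also applies to presheaves on those countable categories for which finitely generated presheaves are finitely presentable, a property studied in \cite{AS2}.

(3) $\K$ is a variety whose finitely presentable algebras are residually finite. An fp-image $B$ is then finitely generated and residually finite, and Mal'cev's classical argument applies. Namely, let $e\colon B\to B$ be surjective and let $C$ be a finite algebra. Precomposition with $e$ is injective on the finite set $\K(B,C)$, hence bijective. So every morphism from $B$ to a finite algebra factorizes through $e$, and $e$ is injective.

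This covers metabelian groups and nilpotent groups of a given class, since finitely generated abelian-by-nilpotent groups are residually finite \cite{H}. By Evans \cite{E} it also covers the varieties of finite signature with the finite embeddability property, such as lattices and Heyting algebras.

(4) $\K$ is the category of modules over a countable commutative ring. Indeed, finitely generated modules over a commutative ring are Hopfian \cite[Thm.~2.4]{M}.
\end{examples}

\section{Modules and algebras over Noetherian rings}

In this section $R$ is a commutative Noetherian ring. It may be uncountable and of infinite Krull dimension, so the counting argument above is not available. We reduce to local rings instead.

Call a cochain \emph{eventually invertible} if all its connecting morphisms are invertible from some index on. Suppose that the connecting maps of a cochain of modules are all injective, or all surjective. If $a_{\gamma\alpha}$ is invertible, then clearly so are all connecting maps with both indices in $[\alpha,\gamma]$. We use this without comment.

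\begin{lemma}\label{lem:local}
Consider a cochain of $R$-modules whose connecting maps are all injective or all surjective. It is eventually invertible provided that
\begin{enumerate}
\item[(i)] its localization at each prime ideal is eventually invertible, and
\item[(ii)] for all $\alpha\le\beta$, the set $Z_{\beta\alpha}$ of primes $\pp$ such that $(a_{\beta\alpha})_\pp$ is not invertible is Zariski closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s(\pp)<\omega_1$ be the least index from which on the cochain localized at $\pp$ is invertible. It suffices to show that $s$ is bounded in $\omega_1$. Assume the contrary, and let $h(\alpha)$ be the least height of a prime $\pp$ with $s(\pp)>\alpha$. Primes of a Noetherian ring have finite height, so $h$ is a non-decreasing map $\omega_1\to\mathbb N$. Hence it has a constant value $k$ from some $\alpha$ on. We can thus choose primes $\pp_n$ of height $k$ with
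\[\alpha<s(\pp_0)<s(\pp_1)<\cdots.\]
Put $\beta=\sup_n s(\pp_n)$.

Each $\pp_n$ lies in $Z_{\beta\alpha}$: otherwise, since $s(\pp_n)\le\beta$, the cochain localized at $\pp_n$ would be invertible from $\alpha$ on. On the other hand, each $\qq\in Z_{\beta\alpha}$ satisfies $s(\qq)>\alpha$, and so has height at least $k$. Therefore the $\pp_n$ are infinitely many minimal members of $Z_{\beta\alpha}$. This contradicts (ii), as an ideal of $R$ has only finitely many minimal primes.
\end{proof}

For finitely generated modules the next lemma is due to Bass \cite{B2}. We include a proof, since it is now short.

\begin{lemma}\label{lem:sub}
Every decreasing sequence $(N_\alpha)_{\alpha<\omega_1}$ of submodules of a countably generated $R$-module $M$ is eventually constant.
\end{lemma}

\begin{proof}
The module $M$ is a union of countably many finitely generated submodules, and it suffices to treat the intersections of the $N_\alpha$ with each of them. So let $M$ be finitely generated. We apply Lemma~\ref{lem:local}. Condition (ii) holds because $Z_{\beta\alpha}$ is the support of the finitely generated module $N_\alpha/N_\beta$.

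For (i) we may assume that $R$ is local, with maximal ideal $\mm$. Each $M/\mm^nM$ has finite length. Hence there is a countable index from which on all the sequences $(N_\alpha+\mm^nM)_\alpha$, for $n\in\mathbb N$, are constant. By Krull's intersection theorem $N_\alpha=\bigcap_n(N_\alpha+\mm^nM)$, so $(N_\alpha)$ is constant from the same index on.
\end{proof}

\begin{lemma}\label{lem:quot}
Every cochain $(A_\alpha)$ of surjective homomorphisms between finitely generated commutative $R$-algebras is eventually invertible.
\end{lemma}

\begin{proof}
We again apply Lemma~\ref{lem:local}. The kernel $J$ of $a_{\beta\alpha}$ is a finitely generated ideal of $A_\beta$. Thus $J_\pp=0$ iff a single element of $R-\pp$ annihilates $J$. So $Z_{\beta\alpha}$ consists of the primes containing $\operatorname{Ann}_RJ$, which proves (ii).

For (i) we may assume that $R$ is local. Then every $A_\alpha$ is a Noetherian ring of finite Krull dimension. For such a ring $A$ and $i\in\mathbb N$ put
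\[\ell_i(A)=\sum_{\dim A/\qq=i}\operatorname{length}\Gamma(A_\qq),\]
where $\qq$ ranges over primes of $A$, and $\Gamma(A_\qq)$ is the largest ideal of $A_\qq$ of finite length. (These numbers occur in the theory of ordinal length, see \cite{S}.) Only the finitely many associated primes of $A$ contribute. Hence the sequence $\ell(A)=(\ell_i(A))_{i\in\mathbb N}$ belongs to the countable set of eventually zero sequences of natural numbers.

We claim that $\ell(A/J)\neq\ell(A)$ for every ideal $J\ne0$. Let $i$ be the largest value of $\dim A/\qq$ for primes $\qq$ with $J_\qq\ne0$. If $\dim A/\qq=i$, then no prime strictly contained in $\qq$ lies in the support of $J$. Thus $J_\qq$ has finite length, and $\Gamma(A_\qq/J_\qq)=\Gamma(A_\qq)/J_\qq$. Consequently,
\[\ell_i(A/J)=\ell_i(A)-\sum_{\dim A/\qq=i}\operatorname{length}J_\qq<\ell_i(A).\]

Now $\ell(A_\alpha)$ takes the same value on an unbounded set of indices. By the claim, the connecting maps between these indices are invertible. So the cochain is invertible from the first of them on.
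\end{proof}

\begin{theorem}\label{thm:noeth}
For every commutative Noetherian ring $R$, the categories of $R$-modules and of commutative $R$-algebras are settled. Thus a finitary functor from either of them to a locally finitely presentable category has a left adjoint as soon as it preserves countable limits.
\end{theorem}

\begin{proof}
In both categories monomorphisms are injective, strong epimorphisms are surjective, and fp-images are finitely generated. A finitely generated algebra is a countably generated module, so (M) follows in both cases from Lemma~\ref{lem:sub}. For algebras, (E) follows from Lemma~\ref{lem:quot}. For a cochain of modules $M_\alpha$, apply that lemma to the algebras $R\oplus M_\alpha$ in which $M_\alpha$ is an ideal of square zero. Now use Theorems~\ref{thm:ME} and~\ref{thm:main}.
\end{proof}

\section{Presheaves on posets and groups}

A down-set of a poset is \emph{finitely generated} if it has the form $\down S$ for a finite set $S$.

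\begin{lemma}\label{lem:down}
Let $P$ be a poset with no strictly decreasing $\omega_1$-sequence. Then every decreasing sequence $(D_\alpha)_{\alpha<\omega_1}$ of finitely generated down-sets of $P$ is eventually constant.
\end{lemma}

\begin{proof}
For some $n$, uncountably many $D_\alpha$ have at most $n$ generators. We use induction on $n$, for all such posets at once. The case $n=0$ is trivial. Let $n>0$. Passing to a subsequence, we can assume that all $D_\alpha$ have at most $n$ generators.

If $C$ is a down-set, then $D_\alpha-C$ is the down-set of $P-C$ generated by the generators of $D_\alpha$ outside $C$. Taking $C=\bigcap_\alpha D_\alpha$, we can assume that this intersection is empty. We must show that some $D_\alpha$ is empty; suppose that none is.

Fix $\alpha$. There is a generator $x_\alpha$ of $D_\alpha$ such that uncountably many $D_\beta$ have a generator in $\down x_\alpha$. By the induction hypothesis the sequence $(D_\beta-\down x_\alpha)_\beta$ is eventually constant, hence eventually empty. Moreover, $x_\alpha\notin D_\beta$ for large $\beta$. Thus $x_\beta<x_\alpha$ for all sufficiently large $\beta$. Since this holds for every $\alpha$, a recursion selects a strictly decreasing $\omega_1$-subsequence of $(x_\alpha)$, a contradiction.
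\end{proof}

\begin{theorem}\label{thm:poset}
For a poset $P$, the category $\Set^{P^{\op}}$ is settled iff $P$ has no strictly decreasing $\omega_1$-sequence.
\end{theorem}

\begin{proof}
Such a sequence gives a proper cochain of monomorphisms between representable presheaves, so the condition is necessary by Lemma~\ref{lem:proper}. We prove that it is sufficient.

(1) \emph{Condition \textup{(M)} holds.} For a presheaf $X$, let $|X|$ be the set $\coprod_{p\in P}X(p)$, ordered by $y\le x$ iff $y$ is a restriction of $x$. The projection $|X|\to P$ is strictly monotone, so $|X|$ has no strictly decreasing $\omega_1$-sequence. The finitely generated subpresheaves of $X$ are the finitely generated down-sets of $|X|$. Since fp-images are finitely generated, Lemma~\ref{lem:down} yields (M).

Call the maximal elements of $|X|$ the \emph{tops} of $X$. A finitely generated presheaf has finitely many tops, and they generate it. Morphisms of presheaves are strictly monotone, hence every preimage of a top is a top.

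(2) \emph{There is no proper cochain $(X_\alpha)$ of surjections between finitely presentable presheaves.} Suppose that there is one. The number of tops of $X_\alpha$ is non-decreasing in $\alpha$, so we can assume that it is constant. Then the connecting maps restrict to bijections between the tops. We thus have a finite coproduct $G$ of representables, one for each top of $X_0$, and a cone of surjections $G\to X_\alpha$. Their kernel congruences $\theta_\alpha$ decrease strictly. Since $X_\alpha$ is finitely presentable, $\theta_\alpha$ is generated by a finite set $R_\alpha$ of pairs. Put
\[\theta=\bigcap_\alpha\theta_\alpha\qquad\text{and}\qquad Z_\alpha=\{p\in P;\ \theta_\alpha(p)\ne\theta(p)\}.\]
The sets $Z_\alpha$ are nonempty and decreasing.

Let $S_\alpha$ be the finite set of those $p$ for which $R_\alpha$ contains a pair in $G(p)^2-\theta(p)$. For each $p$, the equivalence relation $\theta_\alpha(p)$ is generated by the restrictions to $p$ of pairs in $R_\alpha$. Therefore $S_\alpha\subseteq Z_\alpha\subseteq\down S_\alpha$. By Lemma~\ref{lem:down} the sequence $\down Z_\alpha=\down S_\alpha$ is eventually constant, and a maximal element $p$ of its final value lies in all $Z_\alpha$. But $G(p)$ is finite, so $\theta_\alpha(p)=\theta(p)$ for large $\alpha$, a contradiction.

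(3) Let $F\colon\Set^{P^{\op}}\to\Set$ be finitary and preserve countable limits. We show that every minimal element $(B,x)$ receives a morphism from a minimal element lying in $\el_{fp}F$. Then $F$ is representable by (2) and Lemma~\ref{lem:min}, and Theorem~\ref{thm:main} concludes the proof.

Write $B=G/\theta$, where $G$ is a coproduct of representables, one for each top of $B$. Then $B$ is the directed colimit of the finitely presentable presheaves $G/\theta'$, for $\theta'\subseteq\theta$ a finitely generated congruence. So one of the quotient maps is a morphism $(G/\theta',x')\to(B,x)$.

To see that its domain is minimal, let $(C,y)\to(G/\theta',x')$ be monic, with $C$ an fp-image. The composite $C\to B$ is surjective by Lemma~\ref{lem:min}(2). Each top of $B$ has just one preimage in $G$, namely the corresponding generator. Thus the image of $C$ contains all the generators of $G/\theta'$, as required.
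\end{proof}

\begin{examples}\label{exa:Gset}
(1) Presheaves on every ordinal form a settled category. By \cite{AS2} it is graduated only for ordinals up to $\omega$. Presheaves on the ordered set of real numbers also form a settled category.

(2) Let $G$ be a group in which no finitely generated subgroup is conjugate to a proper subgroup of itself. For instance, $G$ can be Noetherian, abelian or periodic. Then the category of $G$-sets is settled.

Indeed, the finitely presentable $G$-sets are the finite coproducts of orbits $G/H$ with $H$ finitely generated. They have finitely many subobjects, all finitely presentable, so (M) holds. They are Hopfian: a surjective endomorphism has a power mapping each orbit to itself, and the endomorphisms of $G/H$ are invertible by our assumption. Finally, in a cochain $(X_\alpha)$ of such $G$-sets every orbit maps to an orbit $G/H$ of $X_0$. It is thus isomorphic to $G/H'$ for one of the countably many finitely generated subgroups $H'$ of $H$. So two of the $X_\alpha$ are isomorphic, and (E) follows.
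\end{examples}

\section{Groups, rings and monoids}

Can the Hopf property be dropped from Corollary~\ref{cor:hopf}? It cannot, because countably many endomorphisms of a single object may be enough to build a proper cochain. The semigroups we use for this are modelled on the classical Baer--Levi semigroup of injective maps $\mathbb N\to\mathbb N$ with coinfinite image.

\begin{lemma}\label{lem:BL}
Let $\mathcal S$ be a nonempty set of endomorphisms of an object $A$, closed under composition. Suppose that for all $p,q\in\mathcal S$ there is $r\in\mathcal S$ with $p\cdot r=q$. Then there is a cochain with $A_\alpha=A$ and $a_{\beta\alpha}\in\mathcal S$ for all $\alpha<\beta<\omega_1$.
\end{lemma}

\begin{proof}
We proceed by recursion. At a successor step choose $p\in\mathcal S$ and put $a_{\beta+1,\alpha}=a_{\beta\alpha}\cdot p$ for $\alpha\le\beta$. At a limit ordinal $\delta$ choose a cofinal sequence $\delta_0<\delta_1<\cdots$ in $\delta$. Starting from any $c_0\in\mathcal S$, find $c_{n+1}\in\mathcal S$ with $a_{\delta_{n+1}\delta_n}\cdot c_{n+1}=c_n$. For $\alpha<\delta$ the morphism
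\[a_{\delta\alpha}=a_{\delta_n\alpha}\cdot c_n\qquad(\delta_n>\alpha)\]
lies in $\mathcal S$ and is independent of $n$. These morphisms form a cone.
\end{proof}

\begin{example}\label{exa:leavitt}
The Leavitt ring $L$ (cf.\ \cite{L}) is presented by generators $a,b,c,d$ and the equations
\[ca=db=1,\qquad cb=da=0,\qquad ac+bd=1.\]
It is nonzero. Indeed, it acts on the free abelian group with basis $(e_n)_{n\in\mathbb N}$ by $ae_n=e_{2n}$, $be_n=e_{2n+1}$, $ce_{2n}=de_{2n+1}=e_n$ and $ce_{2n+1}=de_{2n}=0$. The map $x\mapsto(xa,xb)$ is an isomorphism of modules $L\cong L\oplus L$, with inverse $(y,z)\mapsto yc+zd$.

Let $\mathcal S$ consist of all split epimorphisms of modules $L\to L$ with kernel isomorphic to $L$. Since $L\cong L\oplus L$, this set is nonempty and closed under composition. Given $p,q\in\mathcal S$, decompose their domains as $L\oplus\ker p$ and $L\oplus\ker q$, so that both become the first projection. Choose a split epimorphism $s\colon\ker q\to\ker p$ with kernel isomorphic to $L$. Then $r=\id\oplus s$ lies in $\mathcal S$, and $p\cdot r=q$.

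By Lemma~\ref{lem:BL} there is a proper cochain of split epimorphisms all of whose objects are the module $L$. Hence the category of $L$-modules is not settled.
\end{example}

To transfer this cochain to groups, recall the Steinberg group $\St_n(S)$ of a ring $S$. It has generators $x_{ij}(s)$, for $s\in S$ and distinct $i,j\in\{1,\dots,n\}$, and relations
\begin{align*}
x_{ij}(s)\,x_{ij}(s')&=x_{ij}(s+s'),\\
[x_{ij}(s),x_{jk}(s')]&=x_{ik}(ss')&&(i\ne k),\\
[x_{ij}(s),x_{kl}(s')]&=1&&(j\ne k,\ i\ne l).
\end{align*}
Krsti\'c and McCool \cite[Thm.~3]{KM} proved that \emph{$\St_n(S)$ is a finitely presented group whenever $S$ is a finitely presented ring and $n\ge4$}. Their theorem has been applied to a Leavitt algebra, for another purpose, by Khanh \cite{K}.

\begin{theorem}\label{thm:groups}
The categories of rings, groups, monoids, semigroups and small categories are not settled. On each of them there is a finitary set-valued functor which preserves countable limits but is not a right adjoint.
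\end{theorem}

\begin{proof}
By Lemma~\ref{lem:proper} it suffices to find a proper cochain of split epimorphisms between finitely presentable objects. The proof of Theorem~\ref{thm:main} then shows that \eqref{eq:F} is the desired functor. A faithful functor preserves proper cochains of split epimorphisms, since it preserves the conditions $p\cdot s=\id$ and $s\cdot p\ne\id$. We apply a succession of faithful functors to the cochain of Example~\ref{exa:leavitt}.

(1) Rings. Let $S$ be the finitely presented ring obtained from $L$ by adding a generator $t$ and no equations. For an endomorphism $f$ of the module $L$, let $\bar f$ be the ring endomorphism of $S$ which fixes $a,b,c,d$ and sends $t$ to $f(1)t$. Then $\overline{\id}=\id$ and
\[\bar f(\bar g(t))=g(1)f(1)t=f(g(1))t=\overline{f\cdot g}(t).\]
Thus $f\mapsto\bar f$ is a homomorphism of endomorphism monoids. It is injective, because the ring homomorphism $S\to L$ fixing $a,b,c,d$ and sending $t$ to $1$ takes $\bar f(t)$ to $f(1)$. We obtain a proper cochain of split epimorphisms on the ring $S$.

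(2) Groups. $\St_4$ is a functor from rings to groups, taking a homomorphism $h$ to $x_{ij}(s)\mapsto x_{ij}(h(s))$. The elementary matrices satisfy the Steinberg relations, so $s\mapsto x_{12}(s)$ is injective. Hence the functor is faithful. The group $\St_4(S)$ is finitely presented by the theorem of Krsti\'c and McCool.

(3) A finitely presented group is also finitely presentable as a monoid, as a semigroup and as a one-object category. The three corresponding functors on groups are faithful.
\end{proof}

\begin{example}
The hypothesis on $G$ in Example~\ref{exa:Gset}(2) cannot be dropped either. Call an injective self-map of the Cantor set $2^{\mathbb N}$ a \emph{prefix map} if there is a finite partition of $2^{\mathbb N}$ into cylinders $u2^{\mathbb N}$ on each of which it has the form $uw\mapsto vw$, for finite words $u,v$. The bijective prefix maps form Thompson's group $V$, which is finitely generated \cite{CFP}.

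Let $V$ act by postcomposition on the set $X$ of non-surjective prefix maps. The action is transitive: the complements of the images of $x,y\in X$ are nonempty clopen sets, so they can be partitioned into equally many cylinders, and $y\cdot x^{-1}$ extends to an element of $V$. The stabilizer of $w\mapsto0w$ is isomorphic to $V$. Thus $X$ is a finitely presentable $V$-set.

Each $p\in X$ defines an endomorphism $p^*\colon x\mapsto x\cdot p$ of $X$, which is surjective by transitivity. It is not injective, since it merges $x$ and $x\cdot g$ for every $g$ in the stabilizer of $p$. We have $p^*\cdot r^*=(r\cdot p)^*$, and for all $p,q\in X$ there is $r\in X$ with $r\cdot p=q$, because $p^*$ is surjective. By Lemmas~\ref{lem:BL} and~\ref{lem:proper}, the category of $V$-sets is not settled.

This category satisfies (M), and the lattice of Example~\ref{exa:lattice} satisfies (E). So neither condition can be omitted from Theorem~\ref{thm:ME}.
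\end{example}

For each category in Theorem~\ref{thm:groups}, $\K_{fp}$ is equivalent to a countable category. Together with the upper bound of Tendas \cite[Remark~2.10]{GT} recalled in the Introduction, this determines exactly how many limits are needed.

\begin{corollary}
Let $\K$ be the category of groups, rings, monoids, semigroups or small categories. Then $\aleph_1$ is the least cardinal $\kappa$ such that every finitary functor from $\K$ to a locally finitely presentable category which preserves limits of size at most $\kappa$ is a right adjoint.
\end{corollary}

\end{document}
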